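\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathfrak C}
\newcommand{\DD}{\mathfrak D}
\newcommand{\om}{\omega}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Gr}{\mathrm{Graph}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Thex}{\mathrm{Th}_{\exists}}
\newcommand{\BarF}{\mathrm{Bar}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Positive Enumerable Functors and Barred Interpretations}
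\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrison-Trainor, Melnikov, Miller and Montalb\'an showed that computable functors correspond to effective interpretations. We extend their theorem to structures given by positive information, answering a question of Csima, MacLean and Rossegger: positive enumerable functors correspond to the $\Sigma^p_1$ interpretations whose domains are made of bars. No analytic condition can replace the bar condition, because having such a functor to a fixed linear order without a computable copy is a complete coanalytic property. The correspondence holds uniformly on arbitrary classes and covers bi-interpretations. It also holds at every higher level of the positive hyperarithmetic hierarchy, where bars are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which syntactic reductions between countable structures correspond to functors that use only positive information. Our starting point is the theorem of Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite[Theorem 5]{HMMM} that computable functors and effective interpretations give the same reducibility. In that theorem a structure comes with its full atomic diagram. If we are given only a list of the atomic facts that hold, the appropriate functors are the positive enumerable functors of Csima, Rossegger and Yu \cite{CRY}. This setting contains the original one, since the complements of the relations can be added to the language.

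Csima, MacLean and Rossegger \cite{CMR} studied the corresponding class of formulas, the $\Sigma^p_1$ formulas. An early version of their paper stated an equivalence between positive enumerable functors and a kind of interpretation. They later withdrew the proof, and in their concluding section they ask for a version of interpretability by $\Sigma^p_1$ formulas that is equivalent to these functors. We give one in Theorem~\ref{thm:main}. It involves a well-foundedness condition that has no counterpart in \cite{HMMM}, and Theorem~\ref{thm:complete} shows that a condition of this complexity is unavoidable.

\subsection*{Positive interpretability}

All structures have universe $\om$, or a set computably identified with $\om$. Languages are computable and relational, with symbols $R_0,R_1,\dots$, where $R_0$ is always equality and $R_1$ is inequality. The \emph{positive diagram} of $\B$ is
\[
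P(\B)=\{\langle k,\bar b\rangle:\B\models R_k(\bar b)\}.
\]
A structure or class of structures is \emph{complemented} if there is a computable map $k\mapsto k^*$ such that $R_{k^*}$ is always the complement of $R_k$.

A \emph{$\Sigma^p_1$ formula} is a c.e.\ disjunction of formulas $\exists\bar y\,\varphi$, where $\varphi$ is a finite conjunction of atomic formulas. Our formulas have no parameters. Write $B^*=B^{<\om}\times\om$. A relation on $B^*$, or a sequence of such relations, is \emph{$\Sigma^p_1$-definable} if the relations obtained by fixing all lengths of tuples and all numerical coordinates are defined by a computable family of $\Sigma^p_1$ formulas. A map on $B$ acts on $B^*$ through the first coordinate.

\begin{definition}\label{def:int}
A \emph{positive interpretation} of $\A$ in $\B$ is a $\Sigma^p_1$-definable sequence $(\Dom,S_0,S_1,\dots)$, with $\Dom\subseteq B^*$ and each $S_k$ a relation on $\Dom$, for which there is a surjection $\pi\colon\Dom\to A$ with $S_k=\pi^{-1}(R_k^\A)$ for all $k$. We call $\pi$ a \emph{coordinate map}, and we write $\sim$ for $S_0$.
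\end{definition}

Note that $S_1$ is the complement of $\sim$ within $\Dom$. For complemented structures, positive interpretability is effective interpretability, by the footnote to \cite[Definition 2]{HMMM}. Our new notion is the following.

\begin{definition}\label{def:bar}
A positive interpretation in $\B$ is \emph{barred} if each of the sets $D_i=\{\bar b:(\bar b,i)\in\Dom\}$ satisfies two conditions.
\begin{enumerate}
\item[(B1)] $D_i$ consists of injective tuples. If $\bar b\in D_i$ and $\bar c$ is an injective tuple extending $\bar b$, then $\bar c\in D_i$ and $(\bar b,i)\sim(\bar c,i)$.
\item[(B2)] $D_i$ is a \emph{bar}: every bijection $\om\to B$ has an initial segment in $D_i$.
\end{enumerate}
\end{definition}

Thus the $i$th sort reads elements of $\B$ until it has named an element of $\A$, and it eventually names one however $\B$ is listed.

Condition (B2) can be stated without mentioning bijections. Let $D$ be a definable set of injective tuples, closed under injective extensions. Let $\BarF^D_0(\bar x)$ say that $\bar x\in D$, and for $0<\gamma<\om_1$ let $\BarF^D_\gamma(\bar x)$ be
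\[
\exists y\bigwedge_{n}\forall z_1\dots z_n\Bigl(\text{$\bar x\bar z$ is injective and contains $y$}\ \to\ \bigvee_{\delta<\gamma}\BarF^D_\delta(\bar x\bar z)\Bigr).
\]
Then $D$ is a bar if and only if $\B$ satisfies one of the sentences $\BarF^D_\gamma(\emptyset)$ (Lemma~\ref{lem:rank}). The least such $\gamma$ is the \emph{rank} of the bar.

\subsection*{Positive enumerable functors}

A \emph{class} is an isomorphism-closed set of structures in one language. We view it as a category whose morphisms are the isomorphisms. A functor from $\B$ to $\A$ is a functor between their isomorphism classes $\Iso(\B)$ and $\Iso(\A)$.

\begin{definition}[\cite{CRY}]\label{def:functor}
A functor $F\colon\DD\to\CC$ is \emph{positive enumerable} if there are enumeration operators $\Psi$ and $\Psi_*$ such that
\[
\Psi^{P(\B)}=P(F(\B))\quad\text{and}\quad
\Psi_*^{P(\B)\oplus\Gr(h)\oplus P(\B')}=\Gr(F(h))
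\]
for all objects $\B$ and morphisms $h\colon\B\to\B'$ of $\DD$.
\end{definition}

Between complemented classes these are the computable functors; see \cite[Section 2]{CRY}.

\begin{theorem}\label{thm:main}
There is a positive enumerable functor from $\B$ to $\A$ if and only if $\A$ has a barred positive interpretation in $\B$.
\end{theorem}

One would like to delete the word ``barred''. The next theorem says exactly for which complemented $\A$ this is possible, and shows that for all the others no simpler repair exists. Here $\Thex(\A)$ is the finitary existential theory of $\A$, and the spaces of trees and of structures carry their usual Polish topologies.

\begin{theorem}\label{thm:complete}
Let $\A$ be complemented.
\begin{enumerate}
\item Suppose that $P(\widehat\A)\le_e\Thex(\A)$ for some $\widehat\A\cong\A$. Then a structure has a positive enumerable functor to $\A$ if and only if it positively interprets $\A$.
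\item Otherwise there is a continuous map $T\mapsto\B_T$, defined on the nonempty trees $T\subseteq\om^{<\om}$, such that every $\B_T$ positively interprets $\A$, but $\B_T$ has a positive enumerable functor to $\A$ if and only if $T$ is well-founded. In the language of the $\B_T$, the set of structures with a positive enumerable functor to $\A$ is complete coanalytic.
\end{enumerate}
\end{theorem}

An infinite linear order $(L;<,\ge)$ has a decidable existential theory, so it falls under (2) whenever it has no computable copy.

Consider any notion of interpretability of the form ``there are formulas and parameters which satisfy a given Borel condition in $\B$ and define a copy of $\A$''. This is an analytic property of $\B$. By (2), \emph{no such notion is equivalent to the existence of a positive enumerable functor}. For example, it is sufficient for a functor that both $\Dom$ and its complement be $\Sigma^p_1$-definable (Proposition~\ref{prop:easy}), but such an interpretation need not exist. Likewise, Theorem~\ref{thm:main} becomes false if any countable bound is imposed on the ranks of the bars.

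Bars are needed because the output of an enumeration operator cannot depend on the order in which its input is listed. In Section~\ref{sec:enum} we show that functors which may depend on that order correspond to arbitrary positive interpretations.

\subsection*{Classes and higher levels}

We prove Theorem~\ref{thm:main} in a more general form. Give $\mathcal P(\om)$ the Scott topology. Its $\Sigma^0_1$ sets are the c.e.\ unions of sets $\{Z:u\subseteq Z\}$ with $u$ finite. For a computable ordinal $\alpha\ge2$, the $\Sigma^0_\alpha$ sets of Selivanov's hierarchy are the effective unions $\bigcup_n(V_n\setminus W_n)$, where $V_n,W_n\in\Sigma^0_{\beta_n}$ and $1\le\beta_n<\alpha$. In the same way, a $\Sigma^p_\alpha$ formula is a c.e.\ disjunction of formulas $\exists\bar y\,(\varphi_n\wedge\neg\psi_n)$ with $\varphi_n,\psi_n\in\Sigma^p_{\beta_n}$. See \cite[Section 2]{BFRSV} for both hierarchies.

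A \emph{$\Sigma_\alpha$ operator} is a map $\Psi$ on $\mathcal P(\om)$ for which the sets $\{Z:n\in\Psi^Z\}$ are uniformly $\Sigma^0_\alpha$. Using these operators in Definition~\ref{def:functor} gives the \emph{$\Sigma_\alpha$ functors}. The $\Sigma_1$ functors are the positive enumerable ones.

A \emph{$\Sigma^p_\alpha$ interpretation} $\I$ of a class $\CC$ in a class $\DD$ is a single computable family of $\Sigma^p_\alpha$ formulas which, in each $\B\in\DD$, interprets a member of $\CC$ as in Definition~\ref{def:int}. We write $\I(\B)$ for the structure on $\Dom^\B/{\sim}$. We call $\I$ barred if it is barred in every $\B\in\DD$.

\begin{definition}
A $\Sigma_\alpha$ functor $F\colon\DD\to\CC$ \emph{realizes} $\I$ if there are coordinate maps $\pi^\B\colon\Dom^\B\to F(\B)$, whose graphs are obtained from $P(\B)$ by one $\Sigma_\alpha$ operator, such that $F(h)\circ\pi^\B=\pi^{\B'}\circ h$ for every $h\colon\B\to\B'$.

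Two functors are \emph{$\Sigma_\alpha$-isomorphic} if there is a natural isomorphism $\Lambda$ between them such that one $\Sigma_\alpha$ operator produces $\Gr(\Lambda^\B)$ from $P(\B)$. Two interpretations $\I,\J$ are \emph{$\Sigma^p_\alpha$-isomorphic} if one family of $\Sigma^p_\alpha$ formulas defines an isomorphism $\I(\B)\to\J(\B)$ in every $\B\in\DD$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\CC$ and $\DD$ be arbitrary classes and $\alpha\ge1$ a computable ordinal.
\begin{enumerate}
\item A $\Sigma^p_\alpha$ interpretation of $\CC$ in $\DD$ is realized by a $\Sigma_\alpha$ functor if it is barred, or if $\alpha\ge2$, or if $\DD$ is complemented.
\item Every $\Sigma_\alpha$ functor $\DD\to\CC$ realizes a $\Sigma^p_\alpha$ interpretation, which is barred if $\alpha=1$.
\item If $F$ realizes $\I$ and $G$ realizes $\J$, then $F$ and $G$ are $\Sigma_\alpha$-isomorphic if and only if $\I$ and $\J$ are $\Sigma^p_\alpha$-isomorphic.
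\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the case $\alpha=1$ for isomorphism classes. For complemented isomorphism classes we recover Theorem 5 and Proposition 7 of \cite{HMMM} when $\alpha=1$. For general $\alpha$ we recover the effective part of the theorem of Harrison-Trainor, Miller and Montalb\'an \cite[Theorem 9]{HMM}.

The use of pairs of generic copies in our proof comes from \cite{HMM}. The forcing relation is that of Soskov \cite{Sos} and of Bazhenov, Fokina, Rossegger, Soskova and Vatev \cite{BFRSV}, and is an effective form of Vaught's transforms. Chen proved non-effective correspondences for classes, both for Borel functors \cite{Che19} and, by way of the Joyal--Tierney theorem, for positive existential formulas and continuous actions on \'etale spaces \cite{Che23}. The fibres of an \'etale space need not be continuously identifiable with $\om$, whereas Definition~\ref{def:functor} requires such an identification. Bars account for this difference.

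Finally, we consider equivalences. Following \cite{CRY}, two classes are \emph{positive enumerably bi-transformable} if there are positive enumerable functors $F\colon\DD\to\CC$ and $G\colon\CC\to\DD$, and $\Sigma_1$-isomorphisms $\eta\colon\id\to GF$ and $\varepsilon\colon\id\to FG$, such that
\begin{equation}\label{eq:triangle}
F(\eta_\B)=\varepsilon_{F(\B)}\quad\text{and}\quad G(\varepsilon_\A)=\eta_{G(\A)}
\qquad(\B\in\DD,\ \A\in\CC).
\end{equation}
A \emph{positive bi-interpretation} is a pair of $\Sigma^p_1$ interpretations, one in each direction, whose two composites are $\Sigma^p_1$-isomorphic to the identity interpretations.

\begin{theorem}\label{thm:bi}
Two classes are positive enumerably bi-transformable if and only if they have a positive bi-interpretation in which both interpretations are barred.
\end{theorem}

Section~\ref{sec:main} proves the first two parts of Theorem~\ref{thm:general}. Section~\ref{sec:unique} proves its third part and Theorem~\ref{thm:bi}. Theorem~\ref{thm:complete} is proved in Section~\ref{sec:complete}.

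\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first check the syntactic description of bars.

\begin{lemma}\label{lem:rank}
Let $D$ be a definable set of injective tuples, closed under injective extensions. Then $D$ is a bar if and only if $\B\models\BarF^D_\gamma(\emptyset)$ for some $\gamma<\om_1$.
\end{lemma}

\begin{proof}
If $\BarF^D_\gamma(\bar b)$ holds, then every bijection extending $\bar b$ has an initial segment in $D$. This follows by induction on $\gamma$, passing to an initial segment that extends $\bar b$ and contains the witness $y$.

Conversely, let $H$ be the set of injective tuples that satisfy some $\BarF^D_\delta$. As $H$ is countable, these $\delta$ can all be taken below one countable $\gamma>0$. An injective tuple outside $H$ fails $\BarF^D_\gamma$, so for each $y$ it has an injective extension outside $H$ containing $y$. If $\emptyset\notin H$, we can therefore build a bijection with arbitrarily long initial segments outside $H$. Since $D\subseteq H$ is closed under extensions, this bijection has no initial segment in $D$.
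\end{proof}

Fix $\alpha$, $\CC$ and $\DD$. Call a property of a structure $\B\in\DD$ and numbers $\bar n$ a \emph{$\Sigma_\alpha$ property} if it has the form $P(\B)\in U_{\bar n}$ for uniformly $\Sigma^0_\alpha$ sets $U_{\bar n}$. We use the following standard facts, all of which are uniform in indices. The $\Sigma^0_\alpha$ sets are closed under finite intersections, c.e.\ unions and preimages by enumeration operators. Up to equivalence, the $\Sigma^p_\alpha$ formulas are closed under finite conjunctions, c.e.\ disjunctions and existential quantification. Satisfaction of a $\Sigma^p_\alpha$ formula is a $\Sigma_\alpha$ property.

\medskip\noindent\textbf{From interpretations to functors.}
To build a functor we need only list the equivalence classes in a way that is determined by the copy.

\begin{lemma}\label{lem:select}
Let $\I$ be a $\Sigma^p_\alpha$ interpretation of $\CC$ in $\DD$. Suppose there are nonempty sets $C^\B_n\subseteq\Dom^\B$, for $n\in\om$, such that each $C_n^\B$ lies in one $\sim$-class, each class contains some $C_n^\B$, and ``$d\in C^\B_n$'' is a $\Sigma_\alpha$ property. Then a $\Sigma_\alpha$ functor realizes $\I$.
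\end{lemma}

\begin{proof}
Using $S_0$ and $S_1$, we see that ``$C_m^\B$ and $C_n^\B$ lie in the same class'' and its negation are both $\Sigma_\alpha$. Call $n$ \emph{new} if no $C_m^\B$ with $m<n$ lies in the class of $C_n^\B$. Being new and not being new are both $\Sigma_\alpha$. Since $\I(\B)$ is infinite, there are infinitely many new numbers $n_0<n_1<\cdots$, and ``$n=n_a$'' is $\Sigma_\alpha$.

Put $\pi^\B(d)=a$ if $d$ is equivalent to a member of $C^\B_{n_a}$. This is a $\Sigma_\alpha$ property, and $\pi^\B$ induces a bijection $\Dom^\B/{\sim}\to\om$. Let the relations of $F(\B)$ be the images of the $S_k$ under $\pi^\B$. For $h\colon\B\to\B'$, put
\[
F(h)(a)=a'\iff\exists d\,\bigl(\pi^\B(d)=a\ \wedge\ \pi^{\B'}(h(d))=a'\bigr).
\]
This is the isomorphism $\I(\B)\to\I(\B')$ induced by $h$, transported to $\om$. Hence $F$ is a functor. Its definition shows that it is $\Sigma_\alpha$ and realizes $\I$.
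\end{proof}

\begin{proposition}\label{prop:easy}
A $\Sigma^p_\alpha$ interpretation is realized by a $\Sigma_\alpha$ functor in each of the following cases.
\begin{enumerate}
\item[(a)] It is barred.
\item[(b)] There is a property $E(\B,d,s)$ such that $E$ and its negation are $\Sigma_\alpha$, and $d\in\Dom^\B$ if and only if $\exists s\,E(\B,d,s)$.
\end{enumerate}
Case \textup{(b)} holds if $\alpha\ge2$, if $\DD$ is complemented, or if the complement of $\Dom$ is $\Sigma^p_\alpha$-definable on $\DD$.
\end{proposition}

\begin{proof}
(a) Index the required sets by the pairs $(\rho,i)$, where $\rho$ is a finitely supported permutation of $\om$, and put
\[
C^\B_{\rho,i}=\Dom^\B\cap\{(\rho\res m,i):m\in\om\}.
\]
This set is nonempty by (B2) and lies in one class by (B1). Every injective tuple extends to some $\rho$, so these sets cover $\Dom^\B$. Lemma~\ref{lem:select} applies.

(b) Infinitely many pairs $(d,s)$ satisfy $E$. Let $C^\B_n=\{d\}$, where $(d,s)$ is the $n$th of them in a fixed computable ordering of type $\om$. Again Lemma~\ref{lem:select} applies.

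If $\alpha\ge2$, the condition $d\in\Dom^\B$ is given by an effective union of differences $V_s\setminus W_s$ of sets of lower level. Each difference and its complement are $\Sigma^0_\alpha$, so (b) holds. If $\alpha=1$, the condition is an effective disjunction of statements $u\subseteq P(\B)$ with $u$ finite, and on a complemented class their negations are $\Sigma_1$. In the last case we take $E$ to be $d\in\Dom^\B$ itself.
\end{proof}

This proves Theorem~\ref{thm:general}(1).

\medskip\noindent\textbf{Forcing.}
Let $\B$ be any structure. The bijections $f\colon\om\to B$ form a Polish space, with basic open sets $[\bar b]=\{f:f\supseteq\bar b\}$ for injective tuples $\bar b$. Let $\B_f$ be the pullback of $\B$ along $f$, so that $f\colon\B_f\to\B$ is an isomorphism. Put
\[
Z(f,g)=P(\B_f)\oplus\Gr(g^{-1}f)\oplus P(\B_g).
\]
A \emph{condition} is a pair $p=(\bar b,\bar c)$ of injective tuples, and conditions are ordered by extension. Let $P_{\bar b}$ be the set of $\langle k,m_1,\dots,m_r\rangle$ such that all $m_l<|\bar b|$ and $\B\models R_k(b_{m_1},\dots,b_{m_r})$. Put
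\[
Z(p)=P_{\bar b}\oplus\{\langle m,n\rangle:b_m=c_n\}\oplus P_{\bar c}.
\]
Then $Z(f,g)$ is the directed union of the sets $Z(p)$ with $p\subseteq(f,g)$.

We define $p\Vdash U$ by recursion on an index for $U$. If $U$ is $\Sigma^0_1$, it means that $Z(p)\in U$. If $U=\bigcup_n(V_n\setminus W_n)$, it means that for some $n$ we have $p\Vdash V_n$ and no $q\supseteq p$ forces $W_n$. Forcing is preserved when a condition is extended.

\begin{lemma}\label{lem:force}
\begin{enumerate}
\item[(a)] If $U$ is $\Sigma^0_\alpha$, then $p\Vdash U$ is $\Sigma^p_\alpha$-definable. The formulas are obtained effectively from an index for $U$ and do not depend on $\B$.
\item[(b)] For comeager many $(f,g)$, we have $Z(f,g)\in U$ if and only if some $p\subseteq(f,g)$ forces $U$.
\end{enumerate}
If $U$ is $\Sigma^0_1$, the equivalence in \textup{(b)} holds for all $(f,g)$.
\end{lemma}

\begin{proof}
(a) Fix the lengths of the two tuples. For finite $u$, the statement ``$p$ is a condition and $u\subseteq Z(p)$'' is either false or a finite conjunction of atomic formulas. This settles $\alpha=1$. For $\alpha\ge2$ use effective transfinite recursion: both $p\Vdash V_n$ and $\exists q\supseteq p\,(q\Vdash W_n)$ are $\Sigma^p_{\beta_n}$-definable.

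(b) A finite subset of $Z(f,g)$ is contained in some $Z(p)$ with $p\subseteq(f,g)$. This gives the assertion about $\Sigma^0_1$ sets. For the inductive step, take $(f,g)$ satisfying the equivalence for all $V_n$ and $W_n$. Suppose also that, for each $n$, it extends a condition that either forces $W_n$ or has no extension forcing $W_n$. Such conditions are dense, so these pairs form a comeager set. For such a pair, $Z(f,g)\notin W_n$ exactly when some $p\subseteq(f,g)$ has no extension forcing $W_n$. The equivalence for $U$ follows, since any two initial segments of $(f,g)$ have a common extension contained in $(f,g)$.
\end{proof}

Call $(f,g)$ \emph{generic} if it satisfies the equivalence in (b) for all of the countably many indices. The next lemma is a form of the positive Lopez-Escobar theorem of \cite{BFRSV}. We include the proof of the version we need.

\begin{lemma}\label{lem:invariant}
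Suppose the relations $Q^\B\subseteq(B^*)^r$, for $\B\in\DD$, are preserved by isomorphisms, and ``$\bar d\in Q^\B$'' is a $\Sigma_\alpha$ property. Then one family of $\Sigma^p_\alpha$ formulas, found effectively, defines $Q^\B$ in every $\B\in\DD$.
\end{lemma}

\begin{proof}
Choose uniformly $\Sigma^0_\alpha$ sets $U_{\bar e}$ such that $Z(f,g)\in U_{\bar e}$ if and only if $\bar e\in Q^{\B_f}$. By invariance this is equivalent to $f(\bar e)\in Q^\B$. We claim that $\bar d\in Q^\B$ if and only if there are $\bar e$ and a condition $(\bar b,\bar c)\Vdash U_{\bar e}$ such that the map $m\mapsto b_m$ takes $\bar e$ to $\bar d$. For the forward direction take any generic $(f,g)$, put $\bar e=f^{-1}(\bar d)$, and take a long enough initial segment of $(f,g)$. For the reverse direction take a generic pair extending $(\bar b,\bar c)$. Now apply Lemma~\ref{lem:force}(a).
\end{proof}

\medskip\noindent\textbf{From functors to interpretations.}

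\begin{proposition}\label{prop:hard}
Every $\Sigma_\alpha$ functor $F\colon\DD\to\CC$ realizes a $\Sigma^p_\alpha$ interpretation, which is barred if $\alpha=1$.
\end{proposition}

\begin{proof}
Let $\Psi_*$ be the operator for morphisms, and let $U_{ij}=\{Z:\langle i,j\rangle\in\Psi_*^Z\}$. Fix $\B\in\DD$. Each bijection $f$ gives an isomorphism $F(f)\colon F(\B_f)\to F(\B)$. Since $F(g)\circ F(g^{-1}f)=F(f)$, we have
\begin{equation}\label{eq:U}
Z(f,g)\in U_{ij}\iff F(f)(i)=F(g)(j).
\end{equation}

\emph{The domain.} Put
\[
\Dom^\B=\{(\bar b,i):(\bar b,\bar c)\Vdash U_{ij}\text{ for some }\bar c\text{ and }j\}.
\]
This is $\Sigma^p_\alpha$-definable by Lemma~\ref{lem:force}(a).

\emph{The coordinate map.} Suppose $(\bar b,\bar c)\Vdash U_{ij}$. By \eqref{eq:U}, we have $F(f)(i)=F(g)(j)$ for comeager many $(f,g)\in[\bar b]\times[\bar c]$. By the Kuratowski--Ulam theorem \cite[8.41]{Kec}, there is one $g$ for which this holds for comeager many $f\in[\bar b]$. So $F(f)(i)$ takes a single value on a comeager subset of $[\bar b]$. Let $\pi^\B(\bar b,i)$ be this value.

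The map $\pi^\B$ is onto $F(\B)$. Indeed, as $\Dom^\B$ is countable, there is a generic $(f,g)$ such that $F(f)(i)=\pi^\B(\bar b,i)$ whenever $(\bar b,i)\in\Dom^\B$ and $\bar b\subseteq f$. Given $a\in F(\B)$, choose $i$ and $j$ with $F(f)(i)=a=F(g)(j)$. By \eqref{eq:U}, some $(\bar b,\bar c)\subseteq(f,g)$ forces $U_{ij}$. Then $\pi^\B(\bar b,i)=a$.

\emph{Naturality.} Let $h\colon\B\to\B'$ be an isomorphism. It takes $\Dom^\B$ onto $\Dom^{\B'}$, by definability. The map $f\mapsto hf$ is a homeomorphism from $[\bar b]$ to $[h(\bar b)]$, and $F(hf)=F(h)F(f)$. Hence
\begin{equation}\label{eq:natural}
\pi^{\B'}\circ h=F(h)\circ\pi^\B.
\end{equation}

\emph{Effectiveness.} Expand $\B$ to $\B^+$ by a unary predicate for each singleton $\{n\}$. A fixed enumeration operator produces $P(\B_f)\oplus\Gr(f)\oplus P(\B)$ from $P((\B^+)_f)$. So there are uniformly $\Sigma^0_\alpha$ sets $V_{ia}$, independent of $\B$, such that, with $Z(f,g)$ now computed over $\B^+$,
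\[
Z(f,g)\in V_{ia}\iff F(f)(i)=a.
\]
By Lemma~\ref{lem:force}(b), we have $\pi^\B(\bar b,i)=a$ if and only if $(\bar b,i)\in\Dom^\B$ and some extension of $(\bar b,\emptyset)$ forces $V_{ia}$ over $\B^+$. This is $\Sigma^p_\alpha$-definable in $\B^+$, and $P(\B^+)$ is uniformly enumerable from $P(\B)$. Thus ``$\pi^\B(d)=a$'' is a $\Sigma_\alpha$ property.

\emph{The relations.} Let $S_k^\B$ be the preimage of $R_k^{F(\B)}$ under $\pi^\B$. Membership in $S_k^\B$ is $\Sigma_\alpha$, uniformly in $k$, and is preserved by isomorphisms because of \eqref{eq:natural}. By Lemma~\ref{lem:invariant}, the sequence $(S_k)$ is $\Sigma^p_\alpha$-definable. We have obtained an interpretation realized by $F$.

\emph{The bars.} Condition (B1) holds because extending $\bar b$ preserves both forcing and the comeager value of $F(f)(i)$. Now let $\alpha=1$, and let $f$ be any bijection. By \eqref{eq:U}, we have $Z(f,f)\in U_{ii}$. By the last sentence of Lemma~\ref{lem:force}, some $(\bar b,\bar c)\subseteq(f,f)$ forces $U_{ii}$. So $f$ has an initial segment in $D_i$, which is (B2).
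\end{proof}

This proves Theorem~\ref{thm:general}(2). Together, Propositions~\ref{prop:easy} and~\ref{prop:hard} give Theorem~\ref{thm:main}.

\section{Uniqueness and bi-interpretations}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:general}(3)]
Let $\pi$ and $\rho$ be the coordinate maps by which $F$ realizes $\I$ and $G$ realizes $\J$. The equivalence
\[
\theta^\B([d])=[d']\iff\Lambda^\B(\pi^\B(d))=\rho^\B(d')
\]
matches families of isomorphisms $\theta^\B\colon\I(\B)\to\J(\B)$ with families of isomorphisms $\Lambda^\B\colon F(\B)\to G(\B)$. Since the graphs of $\pi$ and $\rho$ are $\Sigma_\alpha$, the graph of $\theta$ is $\Sigma_\alpha$ exactly when that of $\Lambda$ is. Since $\pi$ and $\rho$ are natural, the graph of $\theta$ is preserved by isomorphisms exactly when $\Lambda$ is natural. By Lemma~\ref{lem:invariant}, these two properties of $\theta$ together are equivalent to its $\Sigma^p_\alpha$-definability.
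\end{proof}

In particular, a positive interpretation is realized by a positive enumerable functor if and only if it is $\Sigma^p_1$-isomorphic to a barred one. We can also say exactly when this holds for all interpretations in a class. Call $\DD$ \emph{effectively zero-dimensional} if there is a property $E(\B,x,s)$ such that $E$ and its negation are $\Sigma_1$, and $x\in P(\B)$ if and only if $\exists s\,E(\B,x,s)$.

\begin{proposition}
Every $\Sigma^p_1$ interpretation in $\DD$ is realized by a positive enumerable functor if and only if $\DD$ is effectively zero-dimensional.
\end{proposition}

\begin{proof}
If $\DD$ is effectively zero-dimensional, every $\Sigma_1$ property is an effective disjunction of finite conjunctions of instances of $E$. So Proposition~\ref{prop:easy}(b) applies.

Conversely, interpret a pure set on $\Dom^\B=\{(\bar b,k):\B\models R_k(\bar b)\}$, with $\sim$ the identity relation. We identify this domain with $P(\B)$. Suppose a positive enumerable functor realizes the interpretation. Its coordinate maps $\pi^\B\colon P(\B)\to\om$ are bijections. Let $E(\B,x,s)$ say that $\pi^\B(x)$ is defined and equals $s$. Its negation says that $\pi^\B(x')=s$ for some $x'\ne x$, and so is $\Sigma_1$ as well.
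\end{proof}

We turn to bi-interpretations. Let $\I$ and $\J$ be $\Sigma^p_1$ interpretations of $\CC$ in $\DD$ and of $\DD$ in $\CC$. The domain of the composite $\J\I$ in $\B$ consists of the $(d_1,\dots,d_n;i)$ such that $([d_1],\dots,[d_n];i)$ is in the domain of $\J$ in $\I(\B)$. We code these in $B^*$ by concatenating the tuples and recording their lengths and all the numbers in the last coordinate. Substituting the formulas of $\I$ for the atomic formulas in $\J$ gives $\Sigma^p_1$ definitions.

If $F$ and $G$ realize $\I$ and $\J$ through $\pi$ and $\rho$, then $GF$ realizes $\J\I$ through $(\bar d;i)\mapsto\rho^{F(\B)}(\pi^\B(\bar d),i)$. The identity functor realizes the identity interpretation, whose domain is $B^1\times\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Given a bi-transformation $F,G$, choose barred interpretations that they realize. By Theorem~\ref{thm:general}(3) and the preceding remarks, these form a positive bi-interpretation.

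Conversely, realize the two barred interpretations by functors $F$ and $G$. Theorem~\ref{thm:general}(3) gives $\Sigma_1$-isomorphisms $\eta\colon\id\to GF$ and $\zeta\colon\id\to FG$. To obtain \eqref{eq:triangle} we use the usual passage from an equivalence of categories to an adjoint equivalence. Put
\[
\varepsilon_\A=FG(\zeta_\A)^{-1}\circ F(\eta_{G\A})\circ\zeta_\A .
\]
This is again a $\Sigma_1$-isomorphism $\id\to FG$. Naturality at $\eta_\B$ and at $\zeta_\A$ gives $GF(\eta_\B)=\eta_{GF\B}$ and $FG(\zeta_\A)=\zeta_{FG\A}$. Using these identities and then naturality once more, we get
\begin{align*}
\varepsilon_{F\B}&=\zeta_{FGF\B}^{-1}\circ FG(F\eta_\B)\circ\zeta_{F\B}=F(\eta_\B),\\
G(\varepsilon_\A)&=GF(G\zeta_\A)^{-1}\circ\eta_{GFG\A}\circ G(\zeta_\A)=\eta_{G\A}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

Throughout this section $\A$ is complemented. We first prove (1). A functor gives an interpretation by Theorem~\ref{thm:main}. Conversely, a positive interpretation of $\A$ in $\B$ translates existential sentences about $\A$ effectively into $\Sigma^p_1$ sentences about $\B$. So one operator enumerates $\Thex(\A)$, and hence $P(\widehat\A)$, from every copy of $\B$. The constant functor with value $\widehat\A$ is then positive enumerable.

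For (2), we attach elements of $\A$ to some of the nodes of an infinitely branching tree. If $T$ is well-founded, every branch will reach such a node. If it is not, a suitable space of copies will be connected, and this forces an enumeration operator producing copies of $\A$ to be constant on it.

\medskip\noindent\textbf{The structures.}
Let $M=\om^{<\om}$, and let $T$ be a nonempty tree on $\om$. There are three disjoint kinds of \emph{types}: the nodes $t\in T$, the elements $a\in A$, and symbols $a^-$ for $a\in A$. Each type has a set of \emph{successors}.
\begin{itemize}
\item The only successor of $a$, and the only successor of $a^-$, is $a$.
\item The successors of $t$ are its children in $T$, all $a\in A$, and all $a^-$.
\end{itemize}
A \emph{typing} is a map $\tau$ from $M$ to types such that, for each $s\in M$, the sequence $(\tau(s\cat n))_{n\in\om}$ consists of successors of $\tau(s)$ and contains each of them infinitely often. Let $X_\theta$ be the set of typings whose root has type $\theta$, and let $X=X_{t_0}$, where $t_0$ is the root of $T$. The sets $X_a$ and $X_{a^-}$ are singletons.

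For $\tau\in X$, let $\B_\tau$ be the following structure on $M$. It has equality, the predicate ``is the root'', the relation ``is a child of'', and the complements of these three. For each symbol $R_k$ of $\A$, including $R_0$ and $R_1$, it also has a relation
\[
R_k'(s_1,\dots,s_r)\iff\tau(s_1),\dots,\tau(s_r)\in A\ \text{ and }\ \A\models R_k(\tau(s_1),\dots,\tau(s_r)).
\]
The set $\{s:R'_0(s,s)\}$, with the relations $R'_k$, is a positive interpretation of $\A$ in $\B_\tau$. Its coordinate map is $\tau$.

Any two members of $X$ differ by an automorphism of the tree $M$, which can be built level by level. So the $\B_\tau$ are all isomorphic. To get $\B_T$, use the typing in which child number $\langle j,r\rangle$ of a node of type $t$ has type $a$ if $j=3a$, type $a^-$ if $j=3a+1$, type $t\cat n$ if $j=3n+2$ and $t\cat n\in T$, and type $0\in A$ otherwise. The type of each node depends on finitely much of $T$, so $T\mapsto\B_T$ is continuous.

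\begin{lemma}\label{lem:wf}
If $T$ is well-founded, this interpretation of $\A$ in $\B_T$ is realized by a positive enumerable functor.
\end{lemma}

\begin{proof}
Let $\B$ be a copy of $\B_T$ on $\om$. Define a tree isomorphism $\iota\colon M\to\B$ by sending the root to the root, and $s\cat n$ to the $n$th child of $\iota(s)$ in the order of $\om$. The tree relations come with their complements, so $\Gr(\iota)$ is uniformly enumerable from $P(\B)$. For $s\in M$, put
\[
C_s^\B=\{x:R'_0(x,x)\text{ and }x=\iota(s\cat0^m)\text{ for some }m\}.
\]
Along a branch, the types descend through $T$ for as long as they remain in $T$. As $T$ is well-founded, they reach some $a\in A$, and from then on they equal $a$. So $C_s^\B$ is nonempty and lies in one class. Every $x$ in the domain of the interpretation belongs to $C^\B_{\iota^{-1}(x)}$. Apply Lemma~\ref{lem:select}.
\end{proof}

\medskip\noindent\textbf{Connectedness.}
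Give the set of typings the topology with basic open sets $[u]=\{\tau:\tau\supseteq u\}$, where $u$ is a finite partial function from $M$ to $A$. Thus only types in $A$ are visible. For each finite $v$, the set of $\tau\in X$ with $v\subseteq P(\B_\tau)$ is open in $X$.

Call $u$ \emph{admissible} if its domain omits the root and it gives equal values to comparable nodes. If $u\subseteq\tau$ and the type of the root under $\tau$ is not in $A$, then $u$ is admissible.

\begin{lemma}\label{lem:dense}
If $t$ lies on an infinite path of $T$ and $u$ is admissible, then $[u]$ meets $X_t$.
\end{lemma}

\begin{proof}
Let $t=t'_0,t'_1,\dots$ be consecutive nodes of the path. Let $N$ consist of the root and all initial segments of members of $\mathrm{dom}(u)$. Give $s\in N$ the type $u(r)$ if $s$ extends some $r\in\mathrm{dom}(u)$, and the type $t'_{|s|}$ otherwise. By admissibility this is well defined and gives the root type $t$. The type of every other node of $N$ is a successor of the type of its parent. As $N$ is finite, the assignment extends level by level to a typing.
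\end{proof}

For typings $\tau,\sigma$ and $s\in M$, let $\tau[s:=\sigma]$ have value $\sigma(r)$ at $s\cat r$ and agree with $\tau$ elsewhere. This is a typing if $\sigma(\emptyset)=\tau(s)$. It is also a typing if $s$ has a parent and $\sigma(\emptyset)$ is any successor of the type of that parent, since changing one child leaves each successor occurring infinitely often. It depends continuously on $\sigma$.

\begin{lemma}\label{lem:step}
Let $t'$ be a child of $t$ that lies on an infinite path of $T$, and let $h\colon X_t\to\{0,1\}$ be continuous and nonconstant. Then there are $\tau\in X_t$ and $n$ such that $\tau(\langle n\rangle)=t'$ and the map $\sigma\mapsto h(\tau[\langle n\rangle:=\sigma])$ is nonconstant on $X_{t'}$.
\end{lemma}

\begin{proof}
Choose $\mu,\nu\in X_t$ with $h(\mu)\ne h(\nu)$. Let $\mu_n$ agree with $\nu$ on the subtrees rooted at $\langle0\rangle,\dots,\langle n-1\rangle$, and with $\mu$ elsewhere. Then $\mu_n\in X_t$, $\mu_0=\mu$, and the $\mu_n$ converge to $\nu$. So $h(\mu_n)\ne h(\mu_{n+1})$ for some $n$. Let $W$ be the union of the $X_\theta$ over the successors $\theta$ of $t$. The map
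\[
h'(\sigma)=h(\mu_n[\langle n\rangle:=\sigma])
\]
is continuous and nonconstant on $W$.

Every open set containing the point of $X_{a^-}$ also contains the point of $X_a$, so $h'$ agrees at these two points. Each of the two fibres of $h'$ therefore contains a typing whose root has a type outside $A$. Being open in $W$, each fibre contains $W\cap[u]$ for some admissible $u$. By Lemma~\ref{lem:dense}, both fibres meet $X_{t'}$. Take $\tau=\mu_n[\langle n\rangle:=\sigma]$ for any $\sigma\in X_{t'}$.
\end{proof}

\begin{lemma}\label{lem:connected}
If $T$ is ill-founded, then $X$ is connected.
\end{lemma}

\begin{proof}
Let $t_0,t_1,\dots$ be an infinite path from the root of $T$. Suppose that $h\colon X\to\{0,1\}$ is continuous and nonconstant. We construct nodes $s_m\in M$ of length $m$ and typings $\tau_m\in X$ such that
\begin{enumerate}
\item[(i)] $\tau_m(s_m)=t_m$, and $h_m(\sigma)=h(\tau_m[s_m:=\sigma])$ is nonconstant on $X_{t_m}$;
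\item[(ii)] $\tau_{m+1}$ agrees with $\tau_m$ on all nodes of length at most $m$.
\end{enumerate}
Start with $s_0=\emptyset$ and any $\tau_0\in X$. Given $s_m$ and $\tau_m$, apply Lemma~\ref{lem:step} to $h_m$ and $t_{m+1}$, obtaining $\tau\in X_{t_m}$ and $n$. Put $\tau_{m+1}=\tau_m[s_m:=\tau]$ and $s_{m+1}=s_m\cat n$.

By (ii), the type of each node is eventually constant. Let $\tau_\infty$ be the resulting map. The requirement on a typing at a node $s$ involves only nodes of length at most $|s|+1$, and on these $\tau_\infty$ agrees with $\tau_{|s|+1}$. Hence $\tau_\infty\in X$.

By continuity, $h$ is constant on $X\cap[u]$ for some $u\subseteq\tau_\infty$. Take $m$ larger than the lengths of all nodes in $\mathrm{dom}(u)$. Then $\tau_m[s_m:=\sigma]\in[u]$ for every $\sigma\in X_{t_m}$. This contradicts (i).
\end{proof}

\begin{lemma}\label{lem:constant}
Let $T$ be ill-founded, $\Psi$ an enumeration operator and $Y\subseteq\om$. Suppose that the sets $\Psi^{Y\oplus P(\B_\tau)}$, for $\tau\in X$, are all positive diagrams of copies of $\A$, or are all graphs of total functions. Then they are all equal. Their common value is enumerated from $Y\oplus\Thex(\A)$ by an operator that does not depend on $Y$.
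\end{lemma}

\begin{proof}
For each $x$, the set of $\tau\in X$ with $x\in\Psi^{Y\oplus P(\B_\tau)}$ is open. Its complement is open too. Indeed, an atomic fact is missing from the output exactly when the complementary fact is present, and a pair $\langle i,j\rangle$ is missing from a graph exactly when some $\langle i,j'\rangle$ with $j'\ne j$ is present. By Lemma~\ref{lem:connected}, the output does not depend on $\tau$.

The common value is therefore the union of the sets $\Psi^{Y\oplus v}$, where $v$ ranges over the finite sets contained in $P(\B_\tau)$ for some $\tau\in X$. By Lemma~\ref{lem:dense}, a finite set $v$ of atomic facts is of this kind if and only if
\begin{itemize}
\item its unprimed facts are true of the tree $M$, and
\item there is an admissible $u$, defined on the nodes occurring in its primed facts, such that $\A\models R_k(u(\bar s))$ for every $R'_k(\bar s)$ in $v$.
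\end{itemize}
The first condition is decidable. The second says that the root is not among those nodes and that a certain existential sentence, computed from $v$, is true in $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(2)]
If $T$ is well-founded, Lemma~\ref{lem:wf} gives a functor. If $T$ is ill-founded and there is a functor, Lemma~\ref{lem:constant} with $Y=\emptyset$ gives a copy $\widehat\A$ with $P(\widehat\A)\le_e\Thex(\A)$, contrary to the hypothesis. The well-founded trees form a complete coanalytic set \cite[27.1]{Kec}, so it remains to show that having a functor to $\A$ is coanalytic.

There are countably many computable families of $\Sigma^p_1$ formulas. For a fixed family, the set of $\B$ in which it interprets an infinite structure and satisfies (B1) is Borel. On this set a copy of the interpreted structure is a Borel function of $\B$, and $\Iso(\A)$ is Borel by Scott's isomorphism theorem. Condition (B2) is coanalytic. Now apply Theorem~\ref{thm:main}.
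\end{proof}

The coanalytic upper bound holds for every $\A$, but we have proved the dichotomy only for complemented $\A$.

The same structures rule out two further attempts to remove the bars.

\begin{corollary}
\begin{enumerate}
\item[(a)] There are structures $\A$ and $\B$ with no positive enumerable functor from $\B$ to $\A$, although $\B$ positively interprets $\A$ and one enumeration operator takes all copies of $\B$ to copies of $\A$.
\item[(b)] Positive enumerable bi-transformability of structures is not an analytic relation, and it is strictly stronger than positive bi-interpretability.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By a theorem of Kalimullin \cite{Kal} (see \cite[Section 1]{HMMM}), there are $\A$ and $\C$ such that one Turing functional takes all copies of $\C$ to copies of $\A$, but $\A$ is not effectively interpretable in $\C$. Add complements to both languages. Let $T$ be ill-founded, and let $\B=\C\sqcup\B_T$, with a predicate for each part. The first part supplies the operator and the second the interpretation.

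Suppose $F$ is a positive enumerable functor from $\B$ to $\A$. Present disjoint unions on the even and odd numbers. For copies $\widehat\C$ of $\C$ and isomorphisms $h$ between them, Lemma~\ref{lem:constant} shows that $F(\widehat\C\sqcup\B_\tau)$ and $F(h\sqcup\id_{\B_\tau})$ do not depend on $\tau$. It also shows that they are uniformly enumerable from $\Thex(\A)$ together with the diagrams of the copies of $\C$ and the graph of $h$. But $\Thex(\A)$ is uniformly enumerable from each copy of $\C$. So we obtain a positive enumerable functor from $\C$ to $\A$, and hence an effective interpretation, a contradiction.

(b) Take $\A$ as in Theorem~\ref{thm:complete}(2). Let $\C_T$ be $\B_T\sqcup\A$, with a predicate for each part and the relation $\tau(s)=a$, where $\tau$ is the typing defining $\B_T$. We interpret $\B_T$ in $\C_T$ as its first part. We interpret $\C_T$ in $\B_T$ on the disjoint union of $M$ and $\{s:R_0'(s,s)\}/R_0'$. The identity on $M$ and the relation $\tau(s)=a$ define the isomorphisms that make this a positive bi-interpretation.

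The first interpretation is realized by a functor, by Proposition~\ref{prop:easy}(b). If $T$ is well-founded, so is the second: apply Lemma~\ref{lem:select} to the singletons in the first sort and the sets from Lemma~\ref{lem:wf} in the second. The proof of Theorem~\ref{thm:bi} then gives a bi-transformation. If $T$ is ill-founded, there is no positive enumerable functor from $\B_T$ to $\C_T$, because Proposition~\ref{prop:easy}(b) gives one from $\C_T$ to $\A$. So $\B_T$ and $\C_T$, which depend continuously on $T$, are bi-transformable exactly when $T$ is well-founded.
\end{proof}

\section{Functors on enumerations}\label{sec:enum}

We finish by identifying the functors that correspond to positive interpretations without bars. The objects of the category $\En(\B)$ are the functions $e\colon\om\to\om$ whose range is the positive diagram of a copy $\B^e$ of $\B$. The morphisms $e\to e'$ are the isomorphisms $\B^e\to\B^{e'}$. A functor $F\colon\En(\B)\to\En(\A)$ is \emph{computable} if there are Turing functionals with $\Phi^e=F(e)$ and $\Phi_*^{e\oplus h\oplus e'}=F(h)$. In this setting the method of \cite[Section 2]{HMMM} applies with little change.

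\begin{proposition}
There is a computable functor $\En(\B)\to\En(\A)$ if and only if $\B$ positively interprets $\A$.
\end{proposition}

\begin{proof}
Given an interpretation and an object $e$, we can list $\Dom^{\B^e}$ and decide $\sim$ on it, computably in $e$. Number the classes in order of appearance, and transport the relations and the isomorphisms as in Lemma~\ref{lem:select}.

Conversely, let $F=(\Phi,\Phi_*)$ be computable. Fix $e_0$ with range $P(\B)$, and identify $\A$ with the copy listed by $F(e_0)$. An \emph{approximation} is a pair $(\bar b,\sigma)$, where $\bar b$ is injective and $\sigma$ is a finite sequence of members of $P_{\bar b}$. A \emph{completion} of it is a pair $(f,e)$, where $f\supseteq\bar b$ is a bijection and $e\supseteq\sigma$ has range $P(\B_f)$. Completions always exist, and we regard $f$ as a morphism $e\to e_0$. A computation with a partial oracle is understood to diverge if it asks for a missing value.

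Put $(\bar b,\langle\sigma,i\rangle)$ into $\Dom$ if $(\bar b,\sigma)$ is an approximation and
\[
\Phi_*^{\sigma\oplus\id\res|\bar b|\oplus\sigma}(i)=i.
\]
This is $\Sigma^p_1$-definable. For two completions $(f,e)$ and $(f',e')$, the displayed computation shows that $F((f')^{-1}f)(i)=i$. So $F(f)(i)$ does not depend on the completion, and we call it $\pi(\bar b,\langle\sigma,i\rangle)$. The map $\pi$ is onto $\A$, since for each $i$ the computation of $F(\id_{e_0})(i)=i$ is finite.

Let $d_l=(\bar b_l,\langle\sigma_l,i_l\rangle)\in\Dom$ for $1\le l\le r$. We claim that $\A\models R_k(\pi(d_1),\dots,\pi(d_r))$ if and only if there are an approximation $(\bar c,\xi)$, approximations $(\bar b'_l,\sigma'_l)$ extending $(\bar b_l,\sigma_l)$, and numbers $j_l$, such that
\[
\Phi^\xi\text{ lists }\langle k,j_1,\dots,j_r\rangle
\quad\text{and}\quad
\Phi_*^{\sigma'_l\oplus\bar c^{-1}\bar b'_l\oplus\xi}(i_l)=j_l\ \text{ for all }l.
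\]
Here tuples are viewed as partial maps from $\om$ to $B$.

Given such data, take completions $(g,e)$ of $(\bar c,\xi)$ and $(f_l,e_l)$ of $(\bar b'_l,\sigma'_l)$. Then $F(g^{-1}f_l)(i_l)=j_l$, so $\pi(d_l)=F(g)(j_l)$, and $R_k$ holds of these elements. In the other direction, take completions $(f_l,e_l)$ of the $(\bar b_l,\sigma_l)$, let $(g,e)=(\id,e_0)$ and $j_l=\pi(d_l)$, and pass to approximations long enough for the finitely many computations involved. This proves the claim, which defines $\pi^{-1}(R_k^\A)$ by $\Sigma^p_1$ formulas, uniformly in $k$.
\end{proof}

\end{document}
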